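\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\newtheorem*{notat}{Notation and conventions}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\Bbbk}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sym}{\mathbb{S}}
\newcommand{\Mb}{\overline{M}}
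\newcommand{\Qp}{Q^{\mathrm{pr}}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\renewcommand{\phi}{\varphi}

\title{Virtual Hodge numbers of stable map spaces to Grassmannians in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Mb_{g,n}(G(r,V),d)$ be the coarse space of stable maps to a Grassmannian. We give a recursion that computes its $\sym_n$-equivariant $E$-polynomial for $g\le 2$ and all $V,r,n,d$. For $g=3$, the same recursion reduces the computation to moduli spaces of curves. This extends Bagnarol's theorem for $g=0$. In arbitrary genus, we reduce the count of maps from a nodal curve to a Grassmannian to finitely many cases of low degree.
\end{abstract}

\tableofcontents

\section{Introduction}

Kontsevich's moduli spaces compactify spaces of maps from nonsingular curves to a projective variety. Our target is the Grassmannian $\G=G(r,V)$ of $r$-dimensional quotients of an $N$-dimensional vector space $V$. A point of $\Mb_{g,n}(\G,d)$ is a degree $d$ map to $\G$ from a connected nodal curve of arithmetic genus $g$ with $n$ distinct regular marked points, such that the map has finitely many automorphisms.

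In genus $0$, Manin \cite{Man98} computed orbifold versions of the Poincar\'e polynomials of these spaces. Getzler and Pandharipande \cite{GP06} determined their equivariant Hodge numbers when the target is a projective space, and Bagnarol \cite{Bag19} did so for all Grassmannians. In positive genus, the calculations we know of in the literature concern projective spaces. For that target, Kannan and Song computed the equivariant topological Euler characteristic of the stable map space \cite{KS24,KS25}. They also computed the virtual Hodge numbers of the open locus of nonsingular domains in genus $1$ and $2$ \cite{KS26}.

Two difficulties appear for a general Grassmannian in genus $g\ge2$. Maps of low degree are governed by the Brill--Noether theory of vector bundles of arbitrary rank. Moreover, when the dual graph of the domain has cycles, the gluing conditions cannot be removed by homogeneity. This paper deals with both.

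\begin{thm}\label{main}
Let $V,r,n,d$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item For $g\le2$, the $\sym_n$-equivariant $E$-polynomial of $\Mb_{g,n}(\G,d)$ is computed by an explicit finite recursion. The only inputs are the $E$-polynomials of the symplectic local systems on $\mc M_{1,1}$ and $\mc M_2$.
\item For $g=3$, the same holds if one adds to the inputs the analogous invariants of $\mc M_3$ and of the hyperelliptic loci in the strata of $\overline{\mc M}_3$.
\end{enumerate}
The same recursion gives the equivariant point counts over every finite field.
\end{thm}

The precise statement is Theorem \ref{final}. The inputs in (i) are known in terms of modular forms \cite{Get99,Pet15}. They are already needed for $d=0$; see \cite{Kie26}. For arbitrary $g$, we show that the number of maps from a nodal curve to $\G$ is determined by zeta functions and by finitely many counts of maps of degree at most $(g-1)\min(r,N-r)$ (Theorem \ref{mor}). In genus $4$ these counts can no longer be eliminated (Remark \ref{sharp}).

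For $g=0$ the cohomology is pure, so we recover the Hodge and Betti numbers of \cite{Bag19}. For $g>0$ the spaces are in general singular and reducible, and what we compute are virtual Hodge numbers. We have not been able to decide whether the cohomology is pure in genus $2$, and we make no claim about the individual Betti numbers in positive genus.

As in \cite{GP06,Bag19}, we first stratify by dual graphs and then study maps from a fixed curve. We count these maps over finite fields, allowing the rank to vary from one component to another. The counts satisfy three relations. The first comes from Serre duality for Bhosle's generalized parabolic bundles \cite{Bho92}, the second from the duality of Grassmannians, and the third from maps that factor through a smaller Grassmannian. Together they reduce every count to a critical range. Inequalities of Clifford type show that this range contributes nothing in genus at most $2$, and only maps factoring through a conic in genus $3$.

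The first relation adapts Hall algebra arguments of Reineke \cite{Rei03} and Bridgeland \cite{Bri11}. For one section on a nonsingular curve, closely related formulas are due to Mozgovoy and Reineke \cite{MR13}. The duality of Grassmannians is a familiar tool in Brill--Noether theory, for instance in \cite{Mer99}.

Section \ref{counts} explains how point counts determine $E$-polynomials. Section \ref{strat} reduces the problem to curves without separating nodes, and Section \ref{morph} counts the maps from those curves. Section \ref{last} assembles the algorithm and gives examples.

\begin{notat}
We write $\K=\F_q$, and $\binom ab_q$ is the Gaussian binomial coefficient. Nodal curves are projective and geometrically connected, and they may be nonsingular. The \emph{mass} of a groupoid is the sum of $1/\#\Aut$ over its isomorphism classes. For a permutation $\sigma$, $p_\sigma$ is the power sum symmetric function of its cycle type. We put $\mb A=\Q[q,q^{-1},(q^i-1)^{-1}: i\ge1]$.
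\end{notat}

\section{Point counts and $E$-polynomials}\label{counts}

\subsection{The ring of counting functions}

The $E$-polynomial of a complex variety $X$ is
\[
E(X)=\sum_{i,a,b}(-1)^i\dim \mathrm{Gr}_F^a\mathrm{Gr}^W_{a+b}H^i_{\mathrm c}(X,\C)\,t^au^b .
\]
For an automorphism $\phi$ of finite order, $E(X,\phi)$ is defined in the same way, with traces in place of dimensions.

Let $\mc R$ be the $\Q$-span of the functions $q\mapsto\#X(\F_q)$, where $X$ is separated and of finite type over $\Z$. Two functions are identified if they agree in all but finitely many characteristics. The following is a theorem of Katz \cite[Appendix, Thm.\ 6.1.2]{HRV08}.

\begin{thm}
The rule $\#X\mapsto E(X_\C)$ gives a well-defined ring homomorphism $E:\mc R\to\Q[t,u]$.
\end{thm}

Since $E(q)=tu$, it extends to a homomorphism $\mc R\otimes_{\Q[q]}\mb A\to\Q(t,u)$.

Let $X$ be quasi-projective over some $\Z[1/m]$, with an automorphism $\phi$ of finite order. We write $\#X^\phi$ for the number of $x\in X(\bar\K)$ with $\mathrm{Frob}(x)=\phi(x)$.

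\begin{lmm}\label{twist}
Let $\psi$ run over the generators of $\langle\phi\rangle$. Then $\sum_\psi\#X^\psi$ lies in $\mc R$, and its image under $E$ is $\sum_\psi E(X_\C,\psi)$.
\end{lmm}

\begin{proof}
For each subgroup $H\subseteq\langle\phi\rangle$, the average of $\#X^\psi$ over $H$ is $\#(X/H)(\K)$, and the average of $E(X_\C,\psi)$ is $E(X_\C/H)$. Apply M\"obius inversion over the subgroups.
\end{proof}

We use two special cases. If $\sym_n$ acts on $X$, all generators of $\langle\sigma\rangle$ are conjugate in $\sym_n$. Hence $E$ sends the equivariant point count
\[
\ch(X):=\frac1{n!}\sum_{\sigma\in\sym_n}\#X^\sigma\,p_\sigma
\]
to the equivariant $E$-polynomial of $X_\C$. Next, the cyclic shift of $X^a$ shows that, for $f\in\mc R$, the function $f(q^a)$ lies in $\mc R$ and has image $E(f)(t^a,u^a)$.

\subsection{Moments of zeta functions}

The zeta function of a nonsingular curve $C/\K$ of genus $g$ is
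\[
Z(T)=\frac{L(T)}{(1-T)(1-qT)},\qquad L(T)=\sum_{i=0}^{2g}l_iT^i,\qquad l_0=1,\quad l_{2g-i}=q^{g-i}l_i .
\]

\begin{de}
A \emph{moment} of genus $g\ge2$ is a function of $q$ of the form
\[
\langle F\rangle=\sum_{C\in\mc M_g(\K)}\frac{F(l_1,\dots,l_g)}{\#\Aut(C)},
\]
where $F$ is a polynomial. Moments of genus $1$ are defined in the same way using $\mc M_{1,1}$.
\end{de}

By Galois descent, the mass of the $\K$-points of a stack with finite automorphism groups is the number of $\K$-points of its coarse space. Each $l_i$ is a $\Z[q]$-linear combination of the numbers $\#\Sym^aC(\K)$, so moments lie in $\mc R$. Let $\mathbb V$ be the local system given by the $H^1$ of the universal curve. Then $E\langle l_{i_1}\cdots l_{i_m}\rangle$ is $(-1)^{i_1+\dots+i_m}$ times the $E$-polynomial with coefficients in $\wedge^{i_1}\mathbb V\otimes\dots\otimes\wedge^{i_m}\mathbb V$.

For $g=1$, these polynomials are given by the Eichler--Shimura isomorphism (see \cite{Get99}). For $g=2$, they follow from Petersen's theorem on $\mc A_2$ \cite{Pet15}, as explained in \cite[\S5]{Kie26}.

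\section{Stratification of stable map spaces}\label{strat}

\subsection{The sum over dual graphs}

Let $C/\K$ be a nodal curve, with normalization $\nu:\tilde C\to C$. Frobenius acts on the dual graph $\tau$ of $C_{\bar\K}$ by an automorphism $\phi$. Vertices, edges and flags are denoted by $v$, $e$ and $\xi$. For any such element $x$, let $[x]$ be its $\phi$-orbit, and put $q_x=q^{\#[x]}$ and $\K_x=\F_{q_x}$.

An orbit $[v]$ corresponds to a connected component $C_v$ of $\tilde C$. It is a nonsingular curve of genus $g_v$ over $\K_v$, with zeta function $Z_v$ and numerator $L_v$. An orbit $[e]$ corresponds to a singular closed point of $C$. The one or two closed points of $\tilde C$ above it correspond to orbits of flags, and we write $[\xi]\to[e]$ for them. Sums and products run over orbits only when brackets are displayed.

\begin{de}
A quantity attached to $C$ is \emph{universal} if it is given by a polynomial over $\mb A$ in the $l_i(C_v)$, for $1\le i\le g_v$, that can be computed by a finite algorithm from $\tau$, the group $\langle\phi\rangle$ and the discrete parameters involved.
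\end{de}

A \emph{stable $(g,n,d)$-graph} is a connected graph of total genus $g$ with $n$ unlabelled leaves and degrees $\mb d=(d_v)$, $d_v\ge0$, of sum $d$. We require $2g_v-2+n(v)>0$ whenever $d_v=0$, where $n(v)$ is the valence. There are finitely many such graphs.

For $\phi\in\Aut(\tau)$, let $\mc M_\tau^\phi$ be the following groupoid. Its objects are nodal curves over $\K$, with a reduced divisor of degree $n$ in the regular locus, and with an identification of the dual graph with $\tau$ under which Frobenius acts as $\phi$. Let $p_\phi$ be the power sum attached to the action of $\phi$ on the leaves. Finally, let $\Mor_{\mb d}(C,\G)$ be the set of $\K$-morphisms of multidegree $\mb d$.

The next formula is a point-counting form of the graph sums in \cite{GK98,KS25}.

\begin{prop}
Summing over the isomorphism classes of stable $(g,n,d)$-graphs, we have
\begin{equation}\label{graphsum}
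\ch(\Mb_{g,n}(\G,d))=\sum_\tau\frac1{\#\Aut(\tau)}\sum_{\phi\in\Aut(\tau)}p_\phi\sum_{C\in\mc M_\tau^\phi}\frac{\#\Mor_{\mb d}(C,\G)}{\#\Aut(C)} .
\end{equation}
Moreover, for any function $F$ of the curves $C_v$,
\begin{equation}\label{vertexsum}
\sum_{C\in\mc M_\tau^\phi}\frac{F}{\#\Aut(C)}=\sum_{(C_v)_{[v]}}F\prod_{[v]}\frac{I_v}{\#\Aut(C_v)},
\qquad I_v=\prod_{i\ge1}\prod_{k=0}^{m_{v,i}-1}i\,(c_{v,i}-k).
\end{equation}
Here $m_{v,i}$ is the number of orbits of flags at $[v]$, leaves included, with $[\K_\xi:\K_v]=i$. The universal quantities $c_{v,i}$ are defined by $Z_v(T)=\prod_i(1-T^i)^{-c_{v,i}}$.
\end{prop}

\begin{proof}
The number $\#\Mb_{g,n}(\G,d)^\sigma$ is the mass of the stable maps over $\K$ whose geometric marked points are permuted by Frobenius according to $\sigma$. Summing over $\sigma$ and dividing by $n!$ forgets the numbering of these points. Choosing an identification of the dual graph with $\tau$ multiplies the mass by $\#\Aut(\tau)$. This proves \eqref{graphsum}.

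An object of $\mc M^\phi_\tau$ amounts to a curve $C_v/\K_v$ for each $[v]$, together with a Frobenius-equivariant injection of the flags at $v$ into $C_v(\bar\K)$. Since $c_{v,i}$ is the number of closed points of degree $i$ on $C_v$, there are $I_v$ such injections.
\end{proof}

\subsection{Separating nodes and rational chains}

We now study $\#\Mor_{\mb d}(C,\G)$, so we ignore the leaves. The \emph{blocks} of $C$ are the connected components of its partial normalization at all separating nodes. Each block is regarded as a curve over its own field of constants.

\begin{lmm}\label{blocks}
Let $B$ run over the blocks and $[e]$ over the separating nodes. Then
\[
\#\Mor_{\mb d}(C,\G)=\prod_B\#\Mor_{\mb d}(B,\G)\,\prod_{[e]}\frac{\#\G(\K_e)}{\prod_{[\xi]\to[e]}\#\G(\K_\xi)} .
\]
\end{lmm}

\begin{proof}
Suppose that $B$ has field of constants $\K'$ and that $x\in B(\K')$. Since $\GL_N(\K')$ acts transitively on $\G(\K')$, prescribing the value at $x$ divides the number of maps by $\#\G(\K')$.

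The geometric blocks form a tree. Using this observation, we remove its end vertices one Frobenius orbit at a time. We are left either with one geometric block, or with two conjugate ones meeting at a rational node. In the second case, a map is the same as a map from one of them over $\F_{q^2}$ whose value at the node lies in $\G(\F_q)$. This gives the stated factor.
\end{proof}

To treat the other nodes, we enlarge the counting problem. Given integers $r_v$, let $r_\xi$ be the value at the vertex of $\xi$, and put $r_e=r_\xi+r_{\xi'}$ for $e=\{\xi,\xi'\}$.

\begin{de}
Let $\Lambda$ be the monoid of $\phi$-invariant vectors $\gamma=(\mb r,\mb d,\mb j)=(r_v,d_v,j_e)$ of nonnegative integers such that $j_e\le r_e$, and $d_v=0$ whenever $r_v=0$.

A \emph{quotient of class $\gamma$} is an exact sequence of vector bundles
\[
0\to\mc S\to V\otimes\mc O_{\tilde C}\to\mc E\to0
\]
such that $\mc E$ has rank $r_v$ and degree $d_v$ on the geometric component $v$, and the sum of fibers $\mc S_\xi+\mc S_{\xi'}$ has codimension $j_e$ in $V_{\bar\K}$ for every $e=\{\xi,\xi'\}$. The number of such $\mc S$ is denoted by $Q_N(\gamma)$ or $Q_N^C(\gamma)$.
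\end{de}

All functions on $\Lambda$ are extended by zero to other integer vectors. We call $\gamma$ \emph{admissible} if $j_e\le\min(r_\xi,r_{\xi'})$ for all $e$; otherwise $Q_N(\gamma)=0$. When all the $r_v$ and $j_e$ equal $r$, we have $Q_N(\gamma)=\#\Mor_{\mb d}(C,\G)$.

Suppose that $C$ has genus at least $2$ and no separating nodes. Its stable model $C_0$ is obtained by contracting chains of rational curves to some of the nodes $[e]$ of $C_0$. Gluing the two ends of such a chain gives a curve $R_e/\K_e$ of genus $1$ without separating nodes.

\begin{lmm}\label{chains}
In this situation,
\[
\#\Mor_{\mb d}(C,\G)=\sum_{\mb j}Q_N^{C_0}(r,\mb d,\mb j)\prod_{[e]}\frac{Q_N^{R_e}(r,\mb d,(j_e,r,\dots,r))}{O_{e,j_e}},
\]
where
\[
O_{e,j}=\binom{N}{2r-j}_{q_e}\binom{2r-j}{j}_{q_e}\frac{\#\GL_{2r-2j}(\K_e)}{\prod_{[\xi]\to[e]}\#\GL_{r-j}(\K_\xi)} .
\]
The product runs over the nodes that carry a chain. For these nodes $\max(0,2r-N)\le j_e\le r$, and $j_e$ is also assigned to the new node of $R_e$. For the other nodes $j_e=r$.
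\end{lmm}

\begin{proof}
Consider the points of $\prod_{[\xi]\to[e]}\G(\K_\xi)$ with invariant $j$. Such a point consists of the $\K_e$-rational flag $\mc S_\xi\cap\mc S_{\xi'}\subseteq\mc S_\xi+\mc S_{\xi'}$, of codimensions $2r-j$ and $j$, and of a structure of free $\prod\K_\xi$-module on the quotient of these two spaces. Hence these points form one $\GL_N(\K_e)$-orbit, of size $O_{e,j}$.

It follows that each fraction in the product is the number of maps from the chain with prescribed values at its ends. Now sum over the restrictions of the maps to $\tilde C_0$.
\end{proof}

\section{Spaces of morphisms from nodal curves to Grassmannians}\label{morph}

Fix a nodal curve $C/\K$ of genus $g$. Let $D\subset\tilde C$ be the preimage of the nodes, and let $\omega_v=2g_v-2+n(v)$ be the degree of $\omega_C$ on the component $v$. For $\gamma\in\Lambda$, put
\begin{align*}
\chi(\gamma)&=\sum_v\bigl(d_v+r_v(1-g_v)\bigr)-\sum_ej_e, & \omega(\gamma)&=\sum_v\omega_vr_v,\\
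\gamma^*&=(r_v,\ \omega_vr_v-d_v,\ r_e-j_e), & \gamma^\dagger&=(N-r_v,\ d_v,\ N-r_e+j_e).
\end{align*}
Then $\chi(\gamma^*)=-\chi(\gamma)$ and $\omega(\gamma^\dagger)=(2g-2)N-\omega(\gamma)$.

\subsection{Parabolic bundles and Serre duality}

For a vector bundle $\mc E$ on $\tilde C$, let $\mc E_e=\bigoplus_{[\xi]\to[e]}\mc E_\xi$. This is a $\K_e$-vector space of dimension $r_e$.

\begin{de}[{cf.\ \cite{Bho92}}]
A \emph{generalized parabolic bundle} (GPB) is a pair $X=(\mc E,U)$, where $\mc E$ is a vector bundle on $\tilde C$ and $U$ is a collection of $\K_e$-subspaces $U_e\subseteq\mc E_e$. Its class $\gamma$ records the ranks and degrees of $\mc E$ and the codimensions $j_e$ of the $U_e$. Its associated sheaf on $C$ is
\[
\mc F_X=\ker\Bigl(\nu_*\mc E\to\bigoplus_{[e]}\mc E_e/U_e\Bigr).
\]
\end{de}

We have $\chi(\mc F_X)=\chi(\gamma)$. A subbundle $\mc E'\subseteq\mc E$ defines a GPB $X'\subseteq X$ with $U'_e=U_e\cap\mc E'_e$. It also defines $X''=X/X'$, with $U''_e$ the image of $U_e$ in $(\mc E/\mc E')_e$. The classes add, and $0\to\mc F_{X'}\to\mc F_X\to\mc F_{X''}\to0$ is exact.

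Define an associative product of functions on $\Lambda$ by
\begin{gather*}
(a*b)(\gamma)=\sum_{\gamma'+\gamma''=\gamma}q^{-\langle\gamma'',\gamma'\rangle}a(\gamma')b(\gamma''),\\
\langle\gamma'',\gamma'\rangle=\sum_v\bigl(r''_vd'_v-r'_vd''_v+r'_vr''_v(1-g_v)\bigr)-\sum_e(r''_e-j''_e)j'_e .
\end{gather*}
The sum is finite, and every function with $a(0)=1$ is invertible.

Let $\mc T$ be the set of isomorphism classes of GPBs such that the Harder--Narasimhan slopes of $\mc E$ on every $C_v$ are nonnegative. It is closed under quotients and extensions, and it has finitely many elements of each class. For a function $a$ supported on $\mc T$, let $(\int a)(\gamma)$ be the sum of $a(X)/\#\Aut(X)$ over the GPBs of class $\gamma$.

\begin{lmm}\label{hall}
If $(a\cdot b)(X)=\sum_{X'\subseteq X}a(X')b(X/X')$, then $\int(a\cdot b)=\int a*\int b$.
\end{lmm}

\begin{proof}
It suffices to show that the groupoid of extensions of a fixed $X''$ by a fixed $X'$ has mass $q^{-\langle\gamma'',\gamma'\rangle}$. The extensions of the underlying bundles have mass
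\[
\#\Ext^1(\mc E'',\mc E')/\#\Hom(\mc E'',\mc E'),
\]
which gives the vertex terms by Riemann--Roch. For a given extension, the possible $U_e$ form a torsor under $\Hom_{\K_e}(U''_e,\mc E'_e/U'_e)$, which gives the edge terms.
\end{proof}

Let $\mc T^+\subseteq\mc T$ be the subset where, for every $v$, all slopes on $C_v$ are $>\omega_v$. Let $\mc T^0\subseteq\mc T$ be the subset where they are all $\le\omega_v$. Put $B=\int1_{\mc T}$ and $B^+=\int1_{\mc T^+}$.

These two functions are explicit. On a nonsingular curve of genus $g$ over $\F_q$, the mass of the semistable bundles of rank $\rho$ and degree $\delta$ is, by Zagier's formula \cite{Zag96},
\begin{equation}\label{zagier}
\beta(\rho,\delta)=\sum_{\rho_1+\dots+\rho_m=\rho}q^{(g-1)\sum_{i<k}\rho_i\rho_k}\prod_{i=1}^{m-1}\frac{q^{(\rho_i+\rho_{i+1})\{(\rho_1+\dots+\rho_i)\delta/\rho\}}}{1-q^{\rho_i+\rho_{i+1}}}\prod_{i=1}^m\lambda_{\rho_i}.
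\end{equation}
Here the $\rho_i$ are positive, $\{\cdot\}$ is the fractional part, and $\lambda_\rho=\frac{L(1)}{q-1}\prod_{i=1}^{\rho-1}Z(q^i)$. The total exponent of $q$ in each term is an integer. Writing $\beta_v$ for this function on $C_v$, the Harder--Narasimhan filtration gives
\begin{equation}\label{mass}
B(\gamma)=\prod_{[e]}\binom{r_e}{j_e}_{q_e}\prod_{[v]}\Biggl(\sum q_v^{\sum_{i<k}((g_v-1)\rho_i\rho_k+\rho_i\delta_k-\rho_k\delta_i)}\prod_i\beta_v(\rho_i,\delta_i)\Biggr).
\end{equation}
The inner sum runs over the finitely many decompositions $(r_v,d_v)=\sum_i(\rho_i,\delta_i)$ with $\delta_1/\rho_1>\dots>\delta_m/\rho_m\ge0$. For $B^+$, one also requires $\delta_i/\rho_i>\omega_v$ for all $i$. Hence $B$ and $B^+$ have universal values.

\begin{de}
A \emph{pair} is a GPB $X$ with a linear map $s:V\to H^0(\mc F_X)$ that generates $\mc E$ at every generic point. The number of isomorphism classes of pairs of class $\gamma$ is denoted by $P_N(\gamma)$.
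\end{de}

\begin{prop}\label{serre}
The function $\Theta=(q^{N\chi}B^+)^{-1}*P_N*B$ satisfies
\[
\Theta(\gamma)=q^{N\chi(\gamma)}\,\Theta(\gamma^*)\qquad\text{for all }\gamma\in\Lambda.
\]
\end{prop}

\begin{proof}
Let $\theta(X)=q^{Nh^0(\mc F_X)}$ be the number of linear maps $s:V\to H^0(\mc F_X)$. Let $a(X)$ be the number of those that make $X$ a pair. The function $a$ is supported on $\mc T$. Pairs have no nontrivial automorphisms, so $\int a=P_N$.

Every $s$ generically generates a unique subbundle, so $\theta1_{\mc T}=a\cdot1_{\mc T}$. On the other hand, every $X\in\mc T$ has a unique $X'\subseteq X$ with $X'\in\mc T^+$ and $X/X'\in\mc T^0$. The slopes of $\mc E'(-D)$ on $C_v$ exceed $2g_v-2$, and $\nu_*\mc E'(-D)$ has finite colength in $\mc F_{X'}$. Hence $H^1(\mc F_{X'})=0$, and so $\theta1_{\mc T}=(q^{N\chi}1_{\mc T^+})\cdot(\theta1_{\mc T^0})$. By Lemma \ref{hall}, we conclude that $\Theta=\int\theta1_{\mc T^0}$.

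Now put $X^*=(\mc E^\vee\otimes\omega_{\tilde C}(D),U^\perp)$, where the annihilator is taken for the trace of the residue pairing. This duality preserves $\mc T^0$ and the orders of automorphism groups, and it sends the class $\gamma$ to $\gamma^*$. Dualizing the exact sequence
\[
\bigoplus_{[e]}U_e\to H^1(\tilde C,\mc E(-D))\to H^1(\mc F_X)\to0
\]
gives $H^1(\mc F_X)^\vee\cong H^0(\mc F_{X^*})$. Therefore $\theta(X)=q^{N\chi(\gamma)}\theta(X^*)$, and the result follows.
\end{proof}

\subsection{Pairs and quotients}

Every pair determines a quotient, namely the image of $V\otimes\mc O_{\tilde C}\to\mc E$. We count the pairs with a given image. Away from the nodes, this is the analogue of the decomposition of the Quot scheme in \cite[\S4]{Bag19}. For related lattice counts at curve singularities, see \cite{HJ23}.

Introduce a variable $z_v$ for each $[v]$ and a variable $y_e$ for each $[e]$. For a flag $\xi$ with vertex $v$ and edge $e$, put $z_\xi=z_v^{[\K_\xi:\K_v]}$ and $y_\xi=y_e^{[\K_\xi:\K_e]}$. Write $z^{\mb d}=\prod_{[v]}z_v^{d_v}$ and $(y_e)_b=\prod_{i=0}^{b-1}(y_e-q_e^i)$.

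\begin{prop}\label{local}
For fixed $\mb r$, we have
\[
\sum_{\mb d,\mb j}P_N(\mb r,\mb d,\mb j)\,z^{\mb d}\prod_{[e]}(y_e)_{j_e}
=\prod_{[v]}\prod_{i=0}^{r_v-1}Z_v(q_v^iz_v)\sum_{\mb d,\mb j}Q_N(\mb r,\mb d,\mb j)\,z^{\mb d}\prod_{[e]}K_{e,j_e},
\]
where the second sum runs over admissible classes and
\[
K_{e,j}=\sum_{b=0}^j\binom jb_{q_e}(y_e)_b\prod_{[\xi]\to[e]}\Biggl(\sum_{c=0}^{r_\xi-b}\binom{r_\xi-b}{c}_{q_\xi}(y_\xi z_\xi)^c\prod_{i=0}^{r_\xi-c-1}(1-q_\xi^iz_\xi)\Biggr).
\]
\end{prop}

\begin{proof}
Fix a quotient $\mc E_0$ of class $(\mb r,\mb d,\mb j)$, and put $\mc H=\mc E_0^\vee$. The trace identifies $\mc H_e$ with the $\K_e$-dual of $(\mc E_0)_e$. Let $W_e\subseteq\mc H_e$ be the annihilator of the image of $V$. Over $\bar\K$, it consists of the vectors $(w,-w)$ with $w\in\mc H_\xi\cap\mc H_{\xi'}\subseteq V^\vee_{\bar\K}$. Thus $\dim W_e=j_e$, and
\begin{equation}\label{inj}
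W_e\otimes_{\K_e}\K_\xi\to\mc H_\xi\quad\text{is injective for each }[\xi]\to[e].
\end{equation}

A pair with image $\mc E_0$ is given by a subsheaf $\mc H'=\mc E^\vee\subseteq\mc H$ of finite colength, and by arbitrary subspaces $U_e^\perp$ of the preimages $W'_e\subseteq\mc H'_e$ of the $W_e$. Since $\sum_i\binom ki_{q_e}(y_e)_i=y_e^k$, the contribution of $\mc E_0$ to the left-hand side is
\[
z^{\mb d}\sum_{\mc H'}z^{\deg(\mc H/\mc H')}\prod_{[e]}y_e^{\dim W'_e}.
\]
This sum is a product of local factors over the closed points of $C$.

Let $\mc O$ be a discrete valuation ring with maximal ideal $\mathfrak m$ and residue field of size $\kappa$. By Hermite normal form, the sublattices of $\mc O^\rho$, counted by colength, have generating series $\prod_{i=0}^{\rho-1}(1-\kappa^iz)^{-1}$. The product of these series over all closed points of $\tilde C$ is the product of zeta functions in the statement.

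Consider next the sublattices whose image in the fiber is a given subspace of codimension $c$. In suitable coordinates, they are the sublattices of $\mc O^{\rho-c}\oplus\mathfrak m^{\oplus c}$ that surject onto $\mc O^{\rho-c}$. Each is given by a sublattice $\Sigma\subseteq\mathfrak m^{\oplus c}$ and a homomorphism $\mc O^{\rho-c}\to\mathfrak m^{\oplus c}/\Sigma$. So their series is
\begin{equation}\label{lattice}
z^c\prod_{i=\rho-c}^{\rho-1}(1-\kappa^iz)^{-1}.
\end{equation}

It remains to find the factor at $[e]$. Its coefficients are polynomials in $y_e$, so we may assume that $y_e=q_e^m$ with $m\ge0$. Then $y_e^{\dim W'_e}$ is the number of $m$-tuples in $\mc H'_e$ whose image lies in $W_e^m$. We count them by first choosing this image.

There are $\binom{j_e}b_{q_e}(y_e)_b$ tuples in $W_e$ that span a subspace of dimension $b$. By \eqref{inj}, such a tuple spans a $\K_\xi$-subspace of dimension $b$ in each $\mc H_\xi$. It lifts to $\mc H'_\xi$ exactly when the image of $\mc H'_\xi$ in $\mc H_\xi$ contains this subspace. There are $\binom{r_\xi-b}{c}_{q_\xi}$ such images of codimension $c$, and for each of them the number of lifts is $q_\xi^{mc}=y_\xi^c$. Multiplying by \eqref{lattice}, and dividing by the factors already included in the zeta functions, we obtain $K_{e,j_e}$.
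\end{proof}

A quotient of class $\gamma$ defines a pair of class $\gamma$, in which $U_e$ is the image of $V\otimes\K_e$. We call the associated sheaf $\mc F$ the \emph{sheaf of the quotient}. Since $\nu_*\mc O_{\tilde C}(-D)\subseteq\mc O_C$, it is the image of $V\otimes\mc O_C\to\nu_*\mc E$. In particular, it is globally generated and torsion-free.

Write $|\mb r|=\sum_vr_v$ and $|\mb d|=\sum_vd_v$.

\begin{cor}\label{triang}
The difference $P_N(\gamma)-Q_N(\gamma)$ is a linear combination, with universal coefficients, of numbers $Q_N(\gamma')$ such that $\mb r'=\mb r$ and $(\chi(\gamma'),|\mb d'|)<(\chi(\gamma),|\mb d|)$ in the lexicographic order.
\end{cor}

\begin{proof}
Expanding Proposition \ref{local} in the basis $\prod(y_e)_{j_e}$ gives a finite sum $P_N(\gamma)=\sum c(\gamma,\gamma')Q_N(\gamma')$ with universal coefficients. By its proof, $c(\gamma,\gamma')$ is the number of pairs of class $\gamma$ whose image is a given quotient of class $\gamma'$.

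If such a pair $X$ exists, the sheaf of the quotient has finite colength in $\mc F_X$. Thus $\chi(\gamma')\le\chi(\gamma)$ and $d'_v\le d_v$ for all $v$, and every other term may be omitted. If $\mb d'=\mb d$, then $c(\gamma,\gamma')=\prod_{[e]}\binom{j'_e}{j_e}_{q_e}$. This equals $1$ for $\gamma'=\gamma$, and otherwise it vanishes unless $\chi(\gamma')<\chi(\gamma)$.
\end{proof}

\subsection{The recursion}

Dualizing the exact sequence of a quotient gives our second relation:
\begin{equation}\label{grass}
Q_N(\gamma)=Q_N(\gamma^\dagger).
\end{equation}

For the third relation, consider a quotient with kernel $\mc S$. Let $V_1$ be the largest and $V_2$ the smallest subspace of $V$ such that
\[
V_1\otimes\mc O_{\tilde C}\subseteq\mc S\subseteq V_2\otimes\mc O_{\tilde C}.
\]
We call the quotient \emph{primitive} if $V_1=0$ and $V_2=V$. In terms of its sheaf $\mc F$, this means that
\begin{equation}\label{primitive}
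V\to H^0(\mc F)\text{ is injective}\qquad\text{and}\qquad\Hom(\mc F,\mc O_C)=0 .
\end{equation}
Let $\Qp_N(\gamma)$ be the number of primitive quotients of class $\gamma$, and let $o$ be the class with $r_v=1$, $d_v=0$, $j_e=1$. Every quotient comes from a unique primitive quotient of $V_2/V_1$. With $a=\dim V_1$ and $b=\dim V/V_2$, this gives
\begin{equation}\label{prim}
Q_N(\gamma)=\sum_{a+b\le N}\binom{N}{a+b}_q\binom{a+b}{a}_q\Qp_{N-a-b}(\gamma-bo).
\end{equation}
These equations are unitriangular in $N$, so they also express $\Qp$ in terms of $Q$.

\begin{de}
We call $(N,\gamma)$ \emph{critical} if $N>0$, $\gamma$ is admissible, and
\[
\chi(\gamma)\le0,\qquad\omega(\gamma)\le(g-1)N .
\]
\end{de}

\begin{thm}\label{recursion}
If $g=0$, then $Q_N(\gamma)$ is universal. If $g\ge1$ and $C$ has no separating nodes, then $Q_N(\gamma)$ is a linear combination, with universal coefficients, of $1$ and of numbers $\Qp_{N'}(\gamma')$ such that $(N',\gamma')$ is critical, $N'\le N$ and $\omega(\gamma')\le\omega(\gamma)$.
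\end{thm}

\begin{proof}
Suppose first that $g\ge1$. Then all $\omega_v$ are nonnegative. We use induction on
\[
\bigl(N,\ \omega(\gamma),\ |\mb r|,\ \chi(\gamma),\ |\mb d|\bigr)
\]
in the lexicographic order. This order is well founded, because $\chi$ is bounded below when $|\mb r|$ is fixed. We have $Q_N(0)=1$, and $Q_0(\gamma)=0$ for $\gamma\ne0$. So we may assume that $N>0$ and that $\gamma$ is admissible and nonzero.

\emph{Case 1: $\chi(\gamma)>0$.} Every nonzero element of $\Lambda$ has $\mb r\ne0$. Hence $\Theta(\gamma)-P_N(\gamma)$ is a universal linear combination of numbers $P_N(\gamma')$ with $r'_v\le r_v$ for all $v$ and $|\mb r'|<|\mb r|$. The same holds for $\gamma^*$. Proposition \ref{serre} therefore expresses $P_N(\gamma)$ through such numbers and $P_N(\gamma^*)$. Since $\chi(\gamma^*)<\chi(\gamma)$, Corollary \ref{triang} turns this into an expression for $Q_N(\gamma)$ in terms of earlier values.

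\emph{Case 2: $\chi(\gamma)\le0$ and $\omega(\gamma)>(g-1)N$.} Then $\omega(\gamma^\dagger)<\omega(\gamma)$, and we apply \eqref{grass}.

\emph{Case 3: $(N,\gamma)$ is critical.} By \eqref{prim} and its inverse, $Q_N(\gamma)-\Qp_N(\gamma)$ is a universal linear combination of numbers $Q_{N'}(\gamma-bo)$ with $N'<N$ and $b\ge0$.

None of these steps increases $N$ or $\omega(\gamma)$, so the second assertion follows.

If $g=0$, the sheaf of a quotient has $H^1=0$, because it is globally generated. Hence $Q_N(\gamma)=0$ when $\gamma\ne0$ and $\chi(\gamma)\le0$. Case 1 alone then computes $Q_N(\gamma)$, by induction on $(|\mb r|,\chi(\gamma),|\mb d|)$.
\end{proof}

\subsection{Critical classes in low genus}

We use two results of \cite[Thms.\ 3.3 and 3.6]{CFHR99} about a nodal curve of positive genus over an algebraically closed field. If it has no separating nodes, then $\omega_C$ is globally generated. If every proper subcurve meets its complement in at least three points, then either $\omega_C$ is very ample or $C$ has a finite flat morphism of degree $2$ to $\pr^1$.

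\begin{prop}\label{genus2}
Let $C$ have genus $1$ or $2$ and no separating nodes. Then $\Qp_N(\gamma)=0$ for every critical $(N,\gamma)$.
\end{prop}

\begin{proof}
Suppose that $\mc F$ is the sheaf of a primitive quotient of class $\gamma$, and work over $\bar\K$. Choose $\sigma\in H^0(\omega_C)$ that is nonzero on every component. It gives an injection $\mc F\to\mc F\otimes\omega_C$. By \eqref{primitive} and Serre duality, $H^1(\mc F\otimes\omega_C)=0$. Therefore
\[
N\le h^0(\mc F)\le h^0(\mc F\otimes\omega_C)=\chi(\gamma)+\omega(\gamma)\le(g-1)N .
\]
This is impossible for $g=1$. For $g=2$, equality holds throughout, so $\sigma$ is surjective on global sections. As $\mc F\otimes\omega_C$ is globally generated, $\sigma$ is an isomorphism $\mc F\to\mc F\otimes\omega_C$. Then $\omega(\gamma)=0$ and $N=\chi(\gamma)\le0$, a contradiction.
\end{proof}

\begin{lmm}\label{canonical}
Let $C$ be stable of genus $3$ without separating nodes. Then the canonical morphism $\pi:C\to\pr^2$ is either an embedding, or finite of degree $2$ over each component of a reduced conic $\Gamma$. The image is a singular conic exactly when $\tau$ can be disconnected by removing two edges. In that case, these two edges are the nodes above the singular point.
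\end{lmm}

\begin{proof}
We work over $\bar\K$. The morphism $\pi$ is finite, since $\omega_C$ is ample. Suppose that no two edges disconnect $\tau$. Then either $\pi$ is an embedding, or $C$ is a double cover of $\pr^1$, in which case $\pi$ is this cover followed by the Veronese embedding.

Otherwise $C=C'\cup C''$, where the two subcurves meet in two points. Both are connected, because $C$ has no separating nodes. Their genera add up to $2$, and stability forces both to be $1$. The restriction of $\omega_C$ to each has degree $2$ and a two-dimensional space of sections. So each is a double cover of a line. The two lines are distinct, because $\pi(C)$ spans $\pr^2$, and the fiber over their common point is $C'\cap C''$.
\end{proof}

In the conic case, a quotient of class $\gamma_0$ for $\Gamma$ pulls back to a quotient for $C$. Its class $\pi^*\gamma_0$ depends only on $\gamma_0$ and $\tau$. Indeed, ranks are preserved, and degrees are multiplied by $\omega_v/2$ or $\omega_v$ according as $\Gamma$ is nonsingular or singular. A node above the singular point of $\Gamma$ inherits its invariant $j$, and $j_e=r_\xi$ at every other node.

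\begin{prop}\label{genus3}
Let $C$ be as in Lemma \ref{canonical}, and let $(N,\gamma)$ be critical. If $\pi$ is an embedding, then $\Qp_N(\gamma)=0$. Otherwise,
\[
Q_N^{\mathrm{pr},C}(\gamma)=\sum_{\pi^*\gamma_0=\gamma}Q_N^{\mathrm{pr},\Gamma}(\gamma_0).
\]
\end{prop}

\begin{proof}
Let $\mu\in\{1,2\}$ be the degree of $\pi$ onto its image. Let $\mc F$ be the sheaf of a primitive quotient $\mc E$ of class $\gamma$, and put
\[
W=\Hom(\mc F,\omega_C)\subseteq V^\vee\otimes H^0(\omega_C).
\]
Since $\chi(\gamma)\le0$, we have $\dim W=h^1(\mc F)\ge h^0(\mc F)\ge N$. The inclusion of $W$ defines a morphism $\alpha:W\otimes\mc O_{\pr^2}(-1)\to V^\vee\otimes\mc O_{\pr^2}$. At a regular point $x$ of $C$, the image of $\alpha$ at $\pi(x)$ is contained in $\mc E_x^\vee$.

Work over $\bar\K$, and let $\ell=\{\sigma=0\}$ be a general line. An element $f\otimes\sigma$ of $W$ gives a linear form $f$ that vanishes on $\mc S$, so $f=0$ by primitivity. Hence $W$ injects into $H^0(\mc I(1))$, where $\mc I$ is the image of $\alpha|_\ell$. The bundle $\mc I$ is a quotient of $W\otimes\mc O_\ell(-1)$ and a subsheaf of a trivial bundle. Thus
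\[
\mc I\cong\mc O_\ell(-1)^{a}\oplus\mc O_\ell^{b},\qquad a+2b\ge\dim W\ge N .
\]
The saturation of $\mc I$ in $V^\vee\otimes\mc O_\ell$ has nonpositive degree, so $\mc I$ has colength at most $a$ in it. Therefore $\alpha|_\ell$ has generic rank $a+b$, and its drops in rank at the points of $\ell$ add up to at most $a$.

The line $\ell$ meets $\pi(C)$ in $4/\mu$ distinct points. The divisor $\pi^*\ell$ lies in the regular locus of $C$. It has degree $\mu$ above each of these points, and degree $\omega_v>0$ on the component $v$. It follows that
\[
2N\ge\omega(\gamma)\ge\mu\sum_{y\in\ell\cap\pi(C)}\operatorname{rk}\alpha(y)\ge4(a+b)-\mu a\ge2N+(2-\mu)a .
\]
So equality holds throughout.

If $\mu=1$, then $a=0$. Hence $\mc I=V_\ell\otimes\mc O_\ell$ for a nonzero subspace $V_\ell\subseteq V^\vee_{\bar\K}$. Any two lines meet, so $V_\ell$ is the same for all general $\ell$. It is then contained in $\mc E_x^\vee$ for general $x$ on every component. This contradicts primitivity.

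If $\mu=2$, equality in the second step shows that $\pi^*\alpha$ has generic rank $r_v$ on every component $v$. So $\mc E^\vee$ is the saturation of the image of $\alpha$ on $\tilde C$. It is therefore the pullback of the saturation of the image of $\alpha$ on the normalization of $\Gamma$, which is defined over $\K$. Finally, pullback is injective on quotients and does not change $V_1$ or $V_2$. This gives the formula.
\end{proof}

For a nodal curve $C$ of genus $3$, put $\epsilon(C)=1$ if $C$ has a block of genus $3$ whose stable model has a conic as canonical image. We then call $C$ \emph{hyperelliptic}. Otherwise, put $\epsilon(C)=0$.

\begin{thm}\label{mor}
Let $C/\K$ be any nodal curve of genus $g$, and let $\mb d$ be any multidegree.
\begin{enumerate}[label=(\roman*)]
\item If $g\le2$, then $\#\Mor_{\mb d}(C,\G)$ is universal.
\item If $g=3$, then $\#\Mor_{\mb d}(C,\G)=F+\epsilon(C)F'$, with $F$ and $F'$ universal.
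\item In general, $\#\Mor_{\mb d}(C,\G)$ is a polynomial, with universal coefficients, in the critical numbers $\Qp_{N'}(\gamma')$ of the stable models of the blocks of genus at least $3$. Only those with $N'\le N$ and $|\mb d'|\le(g-1)\min(r,N-r)$ occur.
\end{enumerate}
\end{thm}

\begin{proof}
The denominators in Lemmas \ref{blocks} and \ref{chains} are units of $\mb A$. These lemmas reduce the problem to the numbers $Q_N(\gamma)$ for curves without separating nodes that are stable or have genus at most $1$. In genus at most $2$, those numbers are universal by Theorem \ref{recursion} and Proposition \ref{genus2}. This proves (i).

For (ii), we also use Proposition \ref{genus3}. The dual graph of $\Gamma$ and its Frobenius action are determined by $(\tau,\phi)$. The primitive counts for $\Gamma$ are universal, by \eqref{prim} and the genus $0$ case of Theorem \ref{recursion}.

For (iii), it remains to bound the degree. By duality, we may assume that $r\le N-r$. The classes given by Theorem \ref{recursion} then satisfy $\omega(\gamma')\le(2g-2)r$. They are admissible, so
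\[
0\ge\chi(\gamma')=|\mb d'|-\tfrac12\omega(\gamma')+\sum_e\bigl(\tfrac12r'_e-j'_e\bigr)\ge|\mb d'|-(g-1)r .\qedhere
\]
\end{proof}

\begin{rmk}\label{sharp}
Part (i) fails in genus $3$, and the analogue of (ii) fails in genus $4$. By the equidistribution of normalized Frobenius classes in $\mathrm{USp}(2g)$ \cite[Ch.\ 10]{KaS99}, the points $(q,l_1,\dots,l_g)$ of nonsingular nonhyperelliptic curves are Zariski dense for $g\ge3$. So a universal quantity that takes finitely many values on these curves is constant. Now $\#\Mor_{g-1}(C,\pr^1)/(q^3-q)$ equals $\epsilon(C)$ for a nonsingular curve of genus $3$. For a nonsingular nonhyperelliptic curve of genus $4$, it is the number of $\K$-rational rulings of the quadric containing the canonical curve, and both values $0$ and $2$ occur.
\end{rmk}

\section{The virtual Hodge numbers of $\Mb_{g,n}(G(r,V),d)$}\label{last}

We first specify the extra input in genus $3$. Let $\tau_0$ be one of the finitely many stable graphs of genus $3$ without leaves or separating edges. Let $\phi_0\in\Aut(\tau_0)$, and let $F$ be a polynomial in the $l_i(C_v)$. The corresponding \emph{hyperelliptic moment} is
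\[
\sum_\psi\ \sum_{C\in\mc M_{\tau_0}^\psi}\frac{\epsilon(C)F}{\#\Aut(C)},
\]
where $\psi$ runs over the generators of $\langle\phi_0\rangle$. It does not involve $\G$, $n$ or $d$.

The condition $\epsilon=1$ is closed on each stratum. Express $F$ through symmetric powers, and apply Lemma \ref{twist} to the coarse spaces of hyperelliptic curves with graph $\tau_0$ and with effective divisors on their normalizations. This shows that hyperelliptic moments lie in $\mc R$, and that their images under $E$ are combinations of equivariant $E$-polynomials of those spaces.

\begin{thm}\label{final}
For $g\le2$ and all $V,r,n,d$, each coefficient of $\ch(\Mb_{g,n}(\G,d))$ is a polynomial over $\mb A$ in moments of genus at most $g$, evaluated at powers of $q$. For $g=3$, the same holds with the hyperelliptic moments added. These polynomials are computed as follows.
\begin{enumerate}[label=(\roman*)]
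\item Compute the numbers $Q_N(\gamma)$ by the recursion of Theorem \ref{recursion}, using Propositions \ref{genus2} and \ref{genus3} in the critical case.
\item Obtain $\#\Mor_{\mb d}(C,\G)$ from Lemmas \ref{blocks} and \ref{chains}.
\item Substitute the result into \eqref{graphsum} and \eqref{vertexsum}.
\end{enumerate}
The equivariant $E$-polynomial is obtained by replacing $q$ with $tu$, and each moment $f(q^a)$ with $E(f)(t^a,u^a)$.
\end{thm}

\begin{proof}
Let $F$ be the universal polynomial of Theorem \ref{mor}(i) or (ii). We evaluate the right-hand side of \eqref{vertexsum} one orbit $[v]$ at a time. If $g_v=0$, there is a single curve, with $q_v^3-q_v$ automorphisms. If $g_v\ge2$, each monomial gives a moment evaluated at $q_v$.

If $g_v=1$, then $C_v$ has a rational point $0$, and $\#\Aut(C_v)=L_v(1)\,\#\Aut(C_v,0)$. We obtain moments of genus $1$ provided that the polynomial $FI_v$ is divisible by $L_v(1)=1+l_1+q_v$. To check this, make the formal substitution $l_1=-1-q_v$, under which $Z_v=1$. If $v$ has a flag, then $I_v$ becomes $0$. Otherwise, $\tau$ is a single vertex and $d>0$. By \eqref{zagier} and \eqref{mass}, $B$ and $B^+$ become the unit of the product $*$. Propositions \ref{serre} and \ref{local} then give $\Theta=P_N=Q_N$. Since $\gamma^*=(r,-d)\notin\Lambda$, Case 1 of the recursion returns $F=0$, as required.

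It remains to treat the term $\epsilon F'$ in genus $3$. It occurs only when there is a block of genus $3$. Let $(\tau_0,\phi_0)$ be the graph of its stable model, and let $I^0_v$ be the factors in \eqref{vertexsum} for $\tau_0$. The fibers of $\mc M_\tau^\phi\to\mc M_{\tau_0}^{\phi_0}$ have mass
\[
\prod_{[v]\subseteq\tau_0}\frac{I_v}{I_v^0}\prod_{[v]\not\subseteq\tau_0}\frac{I_v}{q_v^3-q_v},
\]
which is universal because $I_v^0$ divides $I_v$. Universal polynomials and $p_\phi$ depend only on $\langle\phi\rangle$. So, after grouping the terms of \eqref{graphsum} by $\langle\phi\rangle$, we obtain a linear combination of hyperelliptic moments.

The last assertion follows by applying the homomorphism $E$ of Section \ref{counts}.
\end{proof}

We conclude with two examples. In both, $Y=q^N$ and $m=(Y-1)/(q-1)$.

\subsection{A rational curve with one node}

Let $C$ be an irreducible nodal cubic, and consider classes $(1,d,j)$. For $d\ge1$, Proposition \ref{serre} gives
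\[
P_N(1,d,j)=\binom2j_q\frac{Y^{d+1-j}-1}{q-1}.
\]
Starting from $Q_N(1,0,1)=m$ and $Q_N(1,0,0)=0$, Proposition \ref{local} yields
\[
Q_N(1,1,1)=0,\qquad Q_N(1,2,1)=m(Y-q)(q\mp1).
\]
The upper sign applies when the branches at the node are rational, and the lower sign when they are conjugate. As expected, the last factor is the number of line bundles of degree $2$ on $C$.

\subsection{Maps from genus $2$ curves to $G(2,V)$}

Let $C$ be nonsingular of genus $2$, and let $N\ge3$. Put $c=\#C(\K)$, $h=L(1)$ and $w=Y/q-q$. The values of $P_N(1,d)$ are $m$, $cm$ and $m(h+Y)$ for $d=0,1,2$, and $\lambda_1(Y^{d-1}-1)$ for $d\ge3$. In rank $2$, the initial values are
\[
Q_N(2,0)=\binom N2_q,\qquad Q_N(2,1)=0,\qquad Q_N(2,2)=\binom N2_q(q+1)w .
\]
Proposition \ref{local} reads $\sum_d P_N(2,d)z^d=Z(z)Z(qz)\sum_d Q_N(2,d)z^d$. Summing the geometric series in Proposition \ref{serre}, we find that for every $d\ge3$
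\[
P_N(2,d)=Y^{d-2}P_N(2,4-d)+\lambda_2(Y^{d-2}-1)+\eta\bigl((Y/q)^{d-2}-q^{d-2}\bigr),
\]
where
\[
\eta=\lambda_1m\Bigl(q^3+qc+\frac Yq\Bigr)-\lambda_1^2\Bigl(\frac{qY}{Y-q^2}+\frac q{q^2-1}\Bigr).
\]
This determines $\#\Mor_d(C,G(2,V))$ in every degree. For instance,
\begin{align*}
Q_N(2,3)&=\binom N2_q(q+1)w(h-c),\\
Q_N(2,4)&=\binom N2_qw\Bigl(q(Y-q^3-q-1)+(q+1)\bigl(h(Y/q+q^3-q^2+q-c)+c^2\bigr)\Bigr).
\end{align*}

The moments needed in degree $4$ are (see \cite{Ber09})
\begin{align*}
\langle1\rangle&=q^3, & \langle h\rangle&=q^5+q^4+q^3-1,\\
\langle c^2\rangle&=q^5+3q^4+q^3-1, & \langle hc\rangle&=(q+1)(q^5+2q^4+q^3-2).
\end{align*}
For $N=3$, the resulting $E$-polynomial of the open locus $M_{2,0}(\pr^2,4)$ agrees with the one obtained from line bundles in \cite[Table 2]{KS26}. For $N=4$, with $q=tu$, we get
\begin{multline*}
E(M_{2,0}(G(2,4),4))=(q^2+1)(q^2+q+1)(q^3-q)\\
\times(2q^9+4q^8+q^7-q^6-2q^5-2q^4-q^3+2q^2+2q+1).
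\end{multline*}

\end{document}
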